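\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of uniform $W^{1,p}$ estimates]
{A short proof of the uniform $W^{1,p}$ estimates\\ for periodic elasticity in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words:} linear elasticity; periodic coefficients; Lipschitz domain.}

\begin{abstract}
We give a short proof of the theorem of Geng, Shen and Song on the Dirichlet
problem for linear elasticity with rapidly oscillating periodic coefficients in a
Lipschitz domain: the $W^{1,p}$ estimate holds, uniformly in the period, for
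$|\frac1p-\frac12|<\frac1{2n}+\delta$.
We derive it from the interior estimate by translating the solution,
extending it by zero, and averaging over finitely many scales.
No boundary regularity theory is used, not even for constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the uniform $W^{1,p}$ estimates
found in \cite{GSS12} for linear elasticity in a periodic medium.
In a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, we study the problem
\begin{equation}\label{DP}
\left\{
\aligned
\cL_\e(u)&=\dv(f)&\quad&\text{in }\Omega,\\
u&=0&\quad&\text{on }\partial\Omega,
\endaligned
\right.
\end{equation}
where $\cL_\e=-\dv(A_\e\nabla)$, $A_\e(x)=A(x/\e)$ and $\e>0$.
The real tensor $A=(a_{ij}^{\alpha\beta})$, with $1\le i,j\le n$ and
$1\le\alpha,\beta\le m$, is periodic and H\"older continuous:
\begin{equation}\label{per}
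A(x+z)=A(x),\qquad |A(x)-A(y)|\le\tau|x-y|^\lambda
\end{equation}
for $x,y\in\R^n$ and $z\in\Z^n$, where $0<\lambda<1$ and $\tau\ge0$.
Ellipticity is expressed by
\begin{equation}\label{ell}
\mu|\xi|^2\le a_{ij}^{\alpha\beta}(x)\xi_i^\alpha\xi_j^\beta\le\mu^{-1}|\xi|^2,
\qquad \mu>0 .
\end{equation}
The elasticity class $\mathcal M(\mu,\lambda,\tau)$ consists of the tensors with $m=n$ and
$a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta}$
for which \eqref{per} holds and \eqref{ell} holds for all \emph{symmetric} matrices $\xi$.

Our goal is the following result, which is \cite[Theorem 1.1]{GSS12}.

\begin{theorem}\label{thm1}
Let $A\in\mathcal M(\mu,\lambda,\tau)$ and let $\Omega$ be a bounded Lipschitz domain.
There is $\delta>0$ such that, whenever
$|\frac1p-\frac12|<\frac1{2n}+\delta$ and $f\in L^p(\Omega)$,
problem \eqref{DP} has exactly one solution $u\in W^{1,p}_0(\Omega)$, and
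\begin{equation}\label{W1p}
\|\nabla u\|_{L^p(\Omega)}\le C_p\|f\|_{L^p(\Omega)}.
\end{equation}
Neither $\delta$ nor $C_p$ depends on $\e$.
\end{theorem}

The proof also yields the second main result of \cite{GSS12}.
Let $\Lambda(\mu,\lambda,\tau)$ be the class of tensors for which \eqref{per} holds
and \eqref{ell} holds for \emph{all} $\xi\in\R^{nm}$.
We write $A^*=A$ if $a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}$.

\begin{theorem}\label{thm2}
The conclusions of Theorem \ref{thm1} hold if $A\in\Lambda(\mu,\lambda,\tau)$ and $A^*=A$.
\end{theorem}

In $C^{1,\alpha}$ domains, \eqref{W1p} holds for all $1<p<\infty$ by the work of
Avellaneda and Lin \cite{AL87,AL91}. Scalar equations in Lipschitz domains
were treated in \cite{Sh08}, and the examples in \cite{JK} show that
the range above is optimal for $n=2,3$.
The proof of Theorem \ref{thm1} in \cite{GSS12} starts from the $L^2$ boundary value theory
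and the square function estimates for constant coefficients \cite{Gao,DKPV}.
It continues with a perturbation to VMO coefficients and a compactness argument,
and ends with Gehring's lemma and the real variable method of \cite{CP,Sh05}.
It was later noted in \cite{GSS17} that the elasticity system can be rewritten so as to fall under
Theorem \ref{thm2}. This gives the shortest route known to us in the literature,
but the proof of Theorem \ref{thm2} in \cite{GSS12} rests on the
layer potential theory for $\cL_\e$ of Kenig and Shen \cite{KS2}.
Related weighted and stochastic estimates were obtained in \cite{Sh20,WX}
by approximation with the homogenized problem, which again calls for
boundary estimates for constant coefficients.

From all of this theory we keep only the classical interior estimate
(\cite{AL87,AL91}; see also \cite[Chapter 4]{Sh18}). It reads as follows.
\emph{Let $A\in\Lambda(\mu,\lambda,\tau)$ be bounded by $\mu^{-1}$, let $2<p<\infty$,
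and let $B$ be a ball.
If $v\in H^1(2B)$ satisfies $\cL_\e(v)=\dv(g)$ in $2B$ with $g\in L^p(2B)$, then}
\begin{equation}\label{int}
\Big(\fint_B|\nabla v|^p\Big)^{1/p}
\le C\Big(\fint_{2B}|\nabla v|^2\Big)^{1/2}+C\Big(\fint_{2B}|g|^p\Big)^{1/p},
\end{equation}
\emph{where $C=C(n,m,p,\mu,\lambda,\tau)$.}
The earlier proofs also take the interior estimates of Avellaneda and Lin as given.
Apart from \eqref{int}, we need only textbook facts such as the Sobolev inequality,
the Hardy--Littlewood maximal theorem and Riesz--Thorin interpolation.

Since $\Omega$ is Lipschitz, there are $r_0>0$ and $M\ge1$ such that for each
$y\in\partial\Omega$ one can find a unit vector $e$ and an $M$-Lipschitz function
$\rho:\R^n\to\R$ with
\begin{equation}\label{rho}
\Omega\cap B(y,r_0)=\{\rho>0\}\cap B(y,r_0),\qquad \rho(x+se)=\rho(x)+s\quad(s\in\R).
\end{equation}
In graph coordinates, $\rho(x)=x_n-\psi(x')$.
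We always extend $u$ and $f$ by zero outside $\Omega$, and we put
\[
q=\frac{2n}{n-1},\qquad
[g]_r(y)=\Big(\frac1{r^n}\int_{B(y,r)}|g|^2\Big)^{1/2}.
\]
Theorems \ref{thm1} and \ref{thm2} will be deduced from the next statement.

\begin{theorem}\label{thm3}
Let $A\in\Lambda(\mu,\lambda,\tau)$ and $A^*=A$.
For each $t\in(0,1)$ there is $K>1$, depending only on $t,n,M,\lambda,\tau$,
with the following property.
Let $u\in H^1_0(\Omega)$ solve \eqref{DP} with $f\in L^2(\Omega)$. Let
$y\in\partial\Omega$, $0<r\le r_0$ and $r\notin[\e/K,K\e]$, and set
\begin{equation}\label{H}
H=[\nabla u]_r(y)+t^{-1/2}[f]_r(y).
\end{equation}
Then $\nabla u=F+R$ in $B(y,r/4)$, where
\begin{equation}\label{split}
\int_{B(y,r/4)}|F|^2\le C\,t\,H^2r^n,\qquad
\int_{B(y,r/4)}|R|^q\le C\,H^qr^n .
\end{equation}
The constant $C$ depends only on $n,m,\mu,\lambda,\tau$ and $M$, and in particular not on $t$.
\end{theorem}

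Theorem \ref{thm3} is proved in Section 2.
At scales much larger than $\e$, and also at scales much smaller than $\e$,
there is a short inward translation that almost preserves $A_\e$.
Comparing $u$ with its translate bounds the energy in a boundary layer.
The zero extension of $u$ solves a system in a full ball, with a source on
$\partial\Omega$ that this energy controls. Hence the interior estimate
can be applied \emph{across} the boundary.
In Section 3 we observe that $N$ consecutive scales must share the $L^q$ norm of $R$,
so that one of them receives at most $C/N$ of it.
This gives a decay estimate with the exponent $q+1/N$, and is the source of $\delta$.
Sections 4 and 5 contain the proofs of Theorems \ref{thm2} and \ref{thm1}.

Several ingredients have earlier sources.
Comparing the energy of a solution with that of its translates in a Lipschitz domain is
Savar\'e's method \cite{Sa}. Differences over a period were used for Rellich estimates
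by Kenig and Shen \cite{KS1,KS2}.
For large scales, a boundary layer estimate like Lemma \ref{layer} was obtained in \cite{Sh17}
from convergence rates and nontangential maximal function estimates.
Our use of the zero extension is a weak form of Green's representation by a single layer.
Splittings of the form \eqref{split} come from \cite{CP,Sh05}, although we do not use
the real variable theorems proved there. The passage from summability to decay
is in the spirit of Datko's lemma \cite{Da}.
The algebraic reduction in Section 5 is that of \cite{DKV,GSS17}.

Repeated indices are summed, and $|A|$ is the operator norm.
We write $\sigma$ for surface measure on $\partial\Omega$,
$\Delta(y,r)=B(y,r)\cap\partial\Omega$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$.
Constants $C$ and $c$ never depend on $\e$.
In Sections 2--4 we assume that $A\in\Lambda(\mu,\lambda,\tau)$ and $A^*=A$,
so that $|A|\le\mu^{-1}$.

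\section{Proof of Theorem \ref{thm3}}

We may suppose that $H>0$. Replace $u$, $f$ and $\rho$ by
$(rH)^{-1}u(y+rx)$, $H^{-1}f(y+rx)$ and $r^{-1}\rho(y+rx)$.
This turns $\e$ into $\e/r$ and $A$ into a translate, which lies in the same class.
Thus we may assume that $y=0$, $r=1$, $\e\notin[1/K,K]$ and
\begin{equation}\label{norm}
\|\nabla u\|_{L^2(B_1)}\le1,\qquad \|f\|_{L^2(B_1)}\le t^{1/2},
\end{equation}
where $B_s=B(0,s)$.
As $u$ vanishes on a fixed portion of $B_1$, Poincar\'e's inequality gives
$\|u\|_{H^1(B_1)}\le C$. The equation says that
\begin{equation}\label{weak}
\int_{B_1}(A_\e\nabla u+f)\cdot\nabla\phi=0
\end{equation}
for every $\phi\in H^1(\R^n)$ that has compact support in $B_1$ and vanishes a.e.\ on
$\{\rho\le0\}$. Indeed, such a $\phi$ is the $H^1$ limit of $\phi(\cdot-se)$ as $s\downarrow0$,
and these translates have compact support in $B_1\cap\{\rho>0\}$.
In this section $C$ is independent of $t$.

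\begin{lemma}\label{shift}
Let $K=\max\{\sqrt n\,M/t,\ 2(\tau/t)^{1/\lambda}\}$. There is $h\in\R^n$ such that
\begin{equation}\label{h}
|h|\le3t,\qquad \rho(\cdot-h)\le\rho-t,\qquad \|A_\e(\cdot+h)-A_\e\|_\infty\le t .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rho}, the first two properties hold whenever $|h-2te|\le t/M$.
If $\e<1/K$, then $\sqrt n\,\e\le t/M$, so we can choose such an $h$ in $\e\Z^n$,
and $A_\e(\cdot+h)=A_\e$.
If $\e>K$, we take $h=2te$, and $|A_\e(\cdot+h)-A_\e|\le\tau(2/K)^\lambda\le t$.
\end{proof}

\begin{lemma}\label{layer}
We have
\[
\int_{B_{1/2}\cap\{\rho<t\}}|\nabla u|^2\le Ct .
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and define on $\R^n$
\[
w=\eta u,\qquad w_h=w(\cdot-h),\qquad z=w-w_h,\qquad G=u\otimes\nabla\eta .
\]
The functions $w$ and $G$ are bounded in $H^1(\R^n)$, and so
$\|z\|_2\le|h|\,\|\nabla w\|_2\le Ct$.
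By \eqref{h}, $w_h$ vanishes on $\{\rho<t\}$. Hence $z=u$ on $B_{1/2}\cap\{\rho<t\}$,
and it is enough to show that $\|\nabla z\|_2^2\le Ct$.

Let $a(v_1,v_2)=\int_{\R^n}A_\e\nabla v_1\cdot\nabla v_2$. Since $a$ is symmetric,
\begin{equation}\label{square}
\mu\|\nabla z\|_2^2\le a(z,z)=2a(w,z)+a(w_h,w_h)-a(w,w).
\end{equation}
A change of variables and \eqref{h} give
$|a(w_h,w_h)-a(w,w)|\le t\|\nabla w\|_2^2\le Ct$.
Next, $\nabla w=\eta\nabla u+G$, and $\eta z$ is a valid test function in \eqref{weak}. Therefore
\[
a(w,z)=-\int f\cdot\nabla(\eta z)-\int A_\e\nabla u\cdot(z\otimes\nabla\eta)
+\int A_\e G\cdot\nabla z .
\]
By \eqref{norm} and $\|z\|_2\le Ct$, the first two terms are at most
$Ct^{1/2}\|\nabla z\|_2+Ct$. In the third we move the translation to the other factor:
\[
\aligned
\Big|\int A_\e G\cdot\nabla z\Big|
&=\Big|\int\big\{A_\e G-(A_\e G)(\cdot+h)\big\}\cdot\nabla w\Big|\\
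&\le\big(t\|G\|_2+\mu^{-1}|h|\,\|\nabla G\|_2\big)\|\nabla w\|_2\le Ct .
\endaligned
\]
Thus \eqref{square} gives $\|\nabla z\|_2^2\le Ct^{1/2}\|\nabla z\|_2+Ct$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Phi=A_\e\nabla u+f$. By Lemma \ref{layer} and \eqref{norm},
\begin{equation}\label{flux}
\|\Phi\|_{L^2(B_{1/2}\cap\{\rho<t\})}\le Ct^{1/2}.
\end{equation}
Put $S=\{0<\rho<t\}$. Let $\chi$ be equal to $1$ on $\{\rho\le0\}$, to $1-\rho/t$ on $S$,
and to $0$ on $\{\rho\ge t\}$.
For an arbitrary $\phi\in C_0^\infty(B_{1/2})$ we may test \eqref{weak} with $(1-\chi)\phi$.
This gives
\begin{equation}\label{ext}
\int A_\e\nabla u\cdot\nabla\phi=\int(\chi\Phi-f)\cdot\nabla\phi+\ell(\phi),
\end{equation}
where $\ell(\phi)=\int_S\Phi\cdot(\phi\otimes\nabla\chi)$.

Every line parallel to $e$ meets $S$ in an interval of length $t$.
On such a line, $|\phi|^2$ is bounded by the integral of $2|\phi||\nabla\phi|$ along the line.
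Hence
\[
\int_S|\phi|^2\le2t\int|\phi||\nabla\phi|
\le2t\|\phi\|_q\|\nabla\phi\|_{q'}\le Ct\|\nabla\phi\|_{q'}^2 .
\]
The last step is Sobolev's inequality, which applies because $\frac1{q'}-\frac1n=\frac1q$.
Together with \eqref{flux} and $|\nabla\chi|\le M/t$, this yields
$|\ell(\phi)|\le C\|\nabla\phi\|_{q'}$.
By the Hahn--Banach theorem, $\ell(\phi)=\int g\cdot\nabla\phi$ for some $g$ with
$\|g\|_{L^q(B_{1/2})}\le C$.

Now let $v\in H^1_0(B_{1/2})$ solve $\cL_\e(v)=-\dv(\chi\Phi-f)$ in $B_{1/2}$.
By \eqref{flux}, \eqref{norm} and the energy estimate,
$\|\nabla v\|_{L^2(B_{1/2})}\le Ct^{1/2}$.
By \eqref{ext}, $\cL_\e(u-v)=-\dv(g)$ in the whole ball $B_{1/2}$.
So \eqref{int} gives $\|\nabla(u-v)\|_{L^q(B_{1/4})}\le C$.
We take $F=\nabla v$ and $R=\nabla(u-v)$.
\end{proof}

\section{Decay of boundary averages}

For $p>2$ and $k=0,1,2,\dots$, define
\[
r_k=8^{-k}r_0,\qquad E_{k,p}(g)=r_k\int_{\partial\Omega}[g]_{r_k}^p\,d\sigma .
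\]
We will use repeatedly that $\sigma(\Delta(x,r))\le Cr^{n-1}$ for $x\in\R^n$ and $0<r\le r_0$,
and that $\sigma(\Delta(x,r))\ge cr^{n-1}$ if in addition $x\in\partial\Omega$.

\begin{lemma}\label{carleson}
If $p>2$ and $g\in L^p(\R^n)$, then $\sum_{k\ge0}E_{k,p}(g)\le C_p\|g\|_p^p$.
\end{lemma}

\begin{proof}
By \eqref{rho} there is $c>0$ such that the sets $U_k=\{cr_k<d<r_k\}$ satisfy
$|U_k\cap B(y,r_k)|\ge cr_k^n$ for all $y\in\partial\Omega$.
Let $g^*$ be the square root of the Hardy--Littlewood maximal function of $|g|^2$.
Then $[g]_{r_k}(y)\le Cg^*(x)$ for all $x\in B(y,r_k)$, so
\[
[g]_{r_k}^p(y)\le Cr_k^{-n}\int_{U_k\cap B(y,r_k)}(g^*)^p .
\]
Integration in $y$ gives $E_{k,p}(g)\le C\int_{U_k}(g^*)^p$.
The sets $U_k$ have bounded overlap, and $\|g^*\|_p\le C_p\|g\|_p$ since $p>2$.
\end{proof}

\begin{lemma}\label{decay}
There are an integer $N\ge1$ and constants $K,C>1$, all independent of $\e$,
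such that the following holds with $p=q+1/N$.
If $u\in H^1_0(\Omega)$ solves \eqref{DP} with $f\in L^2(\Omega)$, and
$r_k\notin[\e/K,K\e]$, then
\begin{equation}\label{half}
\min_{1\le j\le N}E_{k+j,p}(\nabla u)\le\tfrac12E_{k,p}(\nabla u)+CE_{k,p}(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $N\ge1$ be arbitrary for now, and let $p=q+1/N$.
Take $t=8^{-nN}$, and let $K$ be given by Theorem \ref{thm3}.
Since $p\le q+1$, all the constants below can be taken independent of $N$.

Write $r=r_k$ and $s_j=r_{k+j}=8^{-j}r$. Fix $y\in\partial\Omega$, and let
$H=H(y)$, $F$ and $R$ be as in Theorem \ref{thm3}, with $F$ and $R$ extended by zero
outside $B(y,r/4)$.
If $x\in\Delta(y,r/8)$ and $1\le j\le N$, then $B(x,s_j)\subset B(y,r/4)$.
By \eqref{split} and H\"older's inequality,
\[
[F]_{s_j}(x)\le C(8^{nN}t)^{1/2}H=CH,\qquad
[R]_{s_j}(x)\le C\,8^{nN/q}H .
\]
As $p-q=1/N$, the second bound implies that $[R]_{s_j}^{p-q}(x)\le CH^{p-q}$. Hence
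\[
[\nabla u]_{s_j}^p(x)\le CH^p+CH^{p-q}[R]_{s_j}^q(x).
\]
Multiply by $s_j$, integrate over $\Delta(y,r/8)$ and sum in $j$.
Using $\sum_js_j\le r$, then Lemma \ref{carleson} with the exponent $q$, and then \eqref{split},
we get
\[
\sum_{j=1}^Ns_j\int_{\Delta(y,r/8)}[\nabla u]_{s_j}^p\,d\sigma
\le CH^pr^n+CH^{p-q}\|R\|_q^q\le CH(y)^pr^n .
\]
Now integrate over $y\in\partial\Omega$ and divide by $r^{n-1}$.
By Fubini's theorem and \eqref{H},
\[
\sum_{j=1}^NE_{k+j,p}(\nabla u)\le C_0\big\{E_{k,p}(\nabla u)+t^{-p/2}E_{k,p}(f)\big\},
\]
with $C_0$ independent of $N$. Any choice of $N\ge2C_0$ gives \eqref{half}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix $N$, $K$ and $p=q+1/N$ as in Lemma \ref{decay}, and write $E_k=E_{k,p}$.
From now on, constants may depend on $N$ and $K$.
Let $f\in L^p(\Omega)$, and let $u\in H^1_0(\Omega)$ be the Lax--Milgram solution of \eqref{DP}.
Then $\|\nabla u\|_2\le C\|f\|_2\le C\|f\|_p$.

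\medskip
\noindent{\bf Step 1. Summation over scales.}
The numbers $a_k=E_k(\nabla u)$ are finite, and by their definition
\begin{equation}\label{trivial}
a_0\le C\|f\|_p^p,\qquad a_{k+1}\le8^{np/2}a_k .
\end{equation}
Call $k$ exceptional if $r_k\in[\e/K,K\e]$.
Whatever the value of $\e$, at most $1+2\log_8K$ indices are exceptional.
Set $k_0=0$. If $k_i$ is exceptional, let $k_{i+1}=k_i+1$. Otherwise let $k_{i+1}=k_i+j$,
where $j$ attains the minimum in \eqref{half} for $k=k_i$. Then
\[
a_{k_{i+1}}\le\theta_i\,a_{k_i}+CE_{k_i}(f),
\]
where $\theta_i=8^{np/2}$ if $k_i$ is exceptional and $\theta_i=\frac12$ otherwise.
A product of $l$ consecutive factors $\theta_i$ is at most $C2^{-l}$. Therefore
\[
a_{k_i}\le C2^{-i}a_0+C\sum_{l<i}2^{l-i}E_{k_l}(f).
\]
Since $k_{i+1}-k_i\le N$, \eqref{trivial} gives $a_k\le Ca_{k_i}$ for $k_i\le k<k_{i+1}$.
Summing, and applying Lemma \ref{carleson} to $f$, we obtain
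\begin{equation}\label{sum}
\sum_{k\ge0}E_k(\nabla u)\le Ca_0+C\sum_{k\ge0}E_k(f)\le C\|f\|_p^p .
\end{equation}

\medskip
\noindent{\bf Step 2. The estimate for $p=q+1/N$.}
Consider the layers
\[
\aligned
V_k&=\{x\in\Omega:\ r_{k+1}/2\le d(x)<r_k/2\},\\
W_k&=\{x\in\Omega:\ r_{k+1}/4<d(x)<r_k\}.
\endaligned
\]
For $y\in\partial\Omega$, cover $V_k\cap B(y,3r_k/4)$ by at most $C$ balls $B$
of radius $r_{k+1}/8$ centered in that set. Each $2B$ lies in $W_k\cap B(y,r_k)$,
so \eqref{int} gives
\[
\int_{V_k\cap B(y,3r_k/4)}|\nabla u|^p
\le Cr_k^n[\nabla u]_{r_k}^p(y)+C\int_{W_k\cap B(y,r_k)}|f|^p .
\]
For $x\in V_k$, the set $\Delta(x,3r_k/4)$ contains $\Delta(\bar x,r_k/4)$,
where $\bar x$ is a nearest boundary point.
Integrating in $y$ and dividing by $r_k^{n-1}$, we therefore find that
\[
\int_{V_k}|\nabla u|^p\le CE_k(\nabla u)+C\int_{W_k}|f|^p .
\]
The sets $V_k$ cover $\Omega\cap\{d<r_0/2\}$, and the sets $W_k$ have bounded overlap.
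The rest of $\Omega$ is covered by finitely many fixed balls $B$ with $2B\subset\Omega$,
on which we use \eqref{int} and the energy estimate.
By \eqref{sum}, we conclude that $\|\nabla u\|_p\le C\|f\|_p$.

\medskip
\noindent{\bf Step 3. The full range.}
Put $p_0=q+1/N$ and $\delta=\frac1q-\frac1{p_0}>0$.
Since $\frac12-\frac1q=\frac1{2n}$, the range in the theorem is exactly $p_0'<p<p_0$.
From here on, $p$ denotes any exponent in this range.

Let $Tf=\nabla u$ be the solution operator on $L^2(\Omega)$.
If $Tf=\nabla u$ and $Tg=\nabla v$, then the symmetry of $A$ gives
\[
\int_\Omega Tf\cdot g=-\int_\Omega A_\e\nabla u\cdot\nabla v=\int_\Omega f\cdot Tg .
\]
By Step 2, $T$ is bounded on $L^{p_0}$. By duality it is bounded on $L^{p_0'}$,
and by interpolation on $L^p$, in each case uniformly in $\e$.
For bounded $f$, the zero extension of $u$ thus belongs to $W^{1,p}(\R^n)$,
and so $u\in W^{1,p}_0(\Omega)$ because $\Omega$ is Lipschitz.
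Existence and \eqref{W1p} for all $f\in L^p(\Omega)$ follow by density and Poincar\'e's inequality.

Finally, suppose that $u\in W^{1,p}_0(\Omega)$ and $\cL_\e(u)=0$.
The exponent $p'$ lies in the same range. So for each $g\in L^{p'}(\Omega)$ there is
$v\in W^{1,p'}_0(\Omega)$ with $\cL_\e(v)=\dv(g)$, and
\[
\int_\Omega g\cdot\nabla u=-\int_\Omega A_\e\nabla u\cdot\nabla v=0 .
\]
Hence $u=0$, which proves uniqueness.
\qed

\section{Proof of Theorem \ref{thm1}}

Let $A\in\mathcal M(\mu,\lambda,\tau)$. Following \cite{DKV,GSS17},
define $\widetilde A$ by
\[
\widetilde a_{ij}^{\alpha\beta}
=a_{ij}^{\alpha\beta}
+\frac\mu2\big(\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha}\big).
\]
For every vector-valued distribution $u$,
\[
\partial_i\big\{(\delta_{i\alpha}\delta_{j\beta}-\delta_{i\beta}\delta_{j\alpha})\partial_ju^\beta\big\}
=\partial_\alpha\partial_\beta u^\beta-\partial_\beta\partial_\alpha u^\beta=0 .
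\]
So $A$ and $\widetilde A$ define the same Dirichlet problem \eqref{DP}.
The tensor $\widetilde A$ is bounded, satisfies \eqref{per}, and has $\widetilde A^*=\widetilde A$.

Split a matrix $\xi$ into its symmetric and antisymmetric parts, $\xi=\xi^s+\xi^a$.
The symmetries of $A$ give $A\xi\cdot\xi=A\xi^s\cdot\xi^s\ge\mu|\xi^s|^2$.
Since $\xi_i^\alpha\xi_\alpha^i=|\xi^s|^2-|\xi^a|^2$, it follows that
\[
\widetilde A\xi\cdot\xi
\ge\mu|\xi^s|^2+\frac\mu2\big\{(\operatorname{tr}\xi)^2-|\xi^s|^2+|\xi^a|^2\big\}
\ge\frac\mu2|\xi|^2 .
\]
Thus $\widetilde A\in\Lambda(\widetilde\mu,\lambda,\tau)$ for some
$\widetilde\mu=\widetilde\mu(n,\mu)>0$, and Theorem \ref{thm1} follows from Theorem \ref{thm2}.
\qed

\end{document}
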